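\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heading}[1]{\bigskip\begin{center}{\large \bf #1}\end{center}\medskip}

\begin{document}

\begin{center}
{\Large \textbf{Classification of equations of arbitrary orders \\
that are consistent on cubic lattices}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
\bf Abstract
\end{center}

Mokhov proved that the vanishing of the determinants on the elementary
$N\times N$ squares of $\Z^2$, $N>2$, is consistent on the cubic lattice
$\Z^3$ when the squares are allowed to bend. We find all equations with this
property among those given by an irreducible polynomial that has the symmetry
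of the square and degree one in each corner value. Up to M\"obius
transformations of the field, there are exactly six such equations if $N=3$ or
$N$ is even, and exactly eight if $N$ is odd and $N\geq5$. Each of them is
consistent on $\Z^d$ for every $d\geq3$, and we solve its initial value
problem explicitly.

\heading{Introduction}

The subject of this paper is the modified consistency condition introduced by
Mokhov [1], [2] for discrete equations on elementary $N\times N$ squares,
$N>2$. We determine which equations satisfy it, and we show that these
equations are consistent on lattices of all higher dimensions.

Let $u:\Z^2\to\CC$ be a scalar field. An equation
\be
Q(u_{ij},u_{i+1,j},u_{i,j+1},u_{i+1,j+1})=0 \label{quad}
\ee
is called consistent on the cubic lattice if generic values on the three axes
of $\Z^3$ extend to a field that satisfies (\ref{quad}) on every face of every
unit cube. This property was proposed as a criterion of integrability in [4],
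[5]. Under some further assumptions, the equations that have it were
classified by Adler, Bobenko and Suris [6].

For larger squares the basic example is
\be
\det\,(u_{i+s,\,j+t})_{0\leq s,t\leq N-1}=0,\qquad i,j\in\Z. \label{det}
\ee
Mokhov observed that the direct analogue of the above property fails for
(\ref{det}) when $N>2$. He proved that (\ref{det}) is consistent on $\Z^3$ if
it is also imposed on bent squares and the set of initial points is reduced
accordingly [1], [2]. In [3] he gave explicit conditions on the initial data
for $N=3$. Demskoi and Tran [7] described the integrals and the general
solution of (\ref{det}) on $\Z^2$. Sun, Zhang and Nijhoff [8] established a
consistency property around a $3\times3\times3$ cube for the nine-point
lattice Boussinesq equation, which contains lattice parameters and does not
have the full symmetry of the square. Classification problems for the modified
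condition were raised in [2]. We know of no earlier classification, even for
$N=3$.

Two results on functional equations are close to our work, although the proofs
below use neither. The determinant and the determinant bordered by ones are
the relations on square matrices in Mikhailichenko's classification [9] of
Kulakov's physical structures [10]. There the relation is postulated for
arbitrary choices of rows and columns, whereas here it involves only
neighbouring lines, and more equations appear. Also, one step of our proof
leads to the generalized bisymmetry equation studied by Acz\'el and Maksa
[11].

We first write down a finite list of equations containing (\ref{det}) and
prove that they are consistent on every lattice $\Z^d$, $d\geq3$ (Theorem 1).
The main result is the converse (Theorem 2): for each $N>2$, a symmetric
polynomial equation of degree one in the corner values that is solvable on a
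single $N\times N\times N$ cube for generic initial data is equivalent to an
equation of this list.

\heading{Relations on elementary $N\times N$ squares\\ and consistency conditions}

Throughout the paper $N=n+1\geq3$. We consider equations
\be
Q(U)=0,\qquad U=(u_{ij})_{0\leq i,j\leq n}, \label{Q}
\ee
where $i$ numbers the rows and $j$ the columns. We call the equation {\it
admissible} if $Q$ is an irreducible complex polynomial, $Q$ has degree
exactly one in $u_{nn}$, and each symmetry of the square preserves $Q$ up to
sign. The second condition says that a corner value is determined by the other
values. The third, suggested in [2], allows us to impose the equation on a
square without choosing an orientation. Nothing is assumed about the degrees
of $Q$ in the variables other than the four corners.

Two equations are {\it equivalent} if one is obtained from the other by
applying the same M\"obius transformation to all the $u_{ij}$ and clearing
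denominators. This operation preserves admissibility.

Let $d\geq3$. A line of $\Z^d$ parallel to the $a$th axis, or {\it $a$-line},
consists of the points $(t,p)$, where $t\in\Z$ is the $a$th coordinate and
$p\in\Z^{d-1}$ is the fixed {\it position} of the line. By a {\it square} we
mean an array of points
\[
(t_0+i,\;p_j),\qquad 0\leq i,j\leq n,
\]
where $p_0,\ldots,p_n$ is a path of distinct points of $\Z^{d-1}$ in which
consecutive points are neighbours. The {\it bends} of the square are the turns
of this path. We write $\bfe_a$ for the unit vectors and $|p|$ for the sum of
the coordinates of $p$.

The set $\{0,\ldots,n-1\}^d$ is called the {\it core}. For each axis $a$ fix
another axis $a^*$. The {\it basic $a$-lines} are the $n$ $a$-lines through
the points $j\bfe_{a^*}$, $0\leq j<n$. Initial data are given on the core and
on all basic lines. For $d=3$ we take $1^*=2^*=3$ and $3^*=1$. The initial
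points in the cube $\{0,\ldots,n\}^3$ are then those of the core and
\be
(n,0,k),\qquad (0,n,k),\qquad (k,0,n),\qquad 0\leq k<n. \label{init}
\ee
For $N=3$ these are the 14 points used in [3] and, up to a reflection, in [2].
For $N>3$ they are the direct analogue, with $N-1$ basic lines of each type.
``Generic'' means outside the zero sets of at most countably many nonzero
polynomials.

We say that equation (\ref{Q}) is {\it consistent on the cube} if generic
initial data in $\{0,\ldots,n\}^3$ extend to at least one field on this cube
that satisfies (\ref{Q}) on all its squares with at most one bend. This is the
modified condition of [2] in a weak form, since we require neither uniqueness
nor several bends.

We say that (\ref{Q}) is {\it consistent on $\Z^d$} if generic initial data
extend to exactly one field on $\Z^d$ that satisfies (\ref{Q}) on all squares
with at most one bend, and this field satisfies (\ref{Q}) on the squares with
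any number of bends.

\heading{Determinantal equations and their consistency\\ on lattices of arbitrary dimension}

Let $P(z)$ be a monic divisor of $z^2-1$ and let $r=\deg P$. Denote by $T_1$
and $T_2$ the shifts of the indices $i$ and $j$. The first part of our list
consists of the equations
\be
\det\,(\eps^{ij}w_{ij})_{0\leq i,j\leq n-r}=0,\qquad
w_{ij}=P(T_1)P(T_2)u_{ij}, \label{A}
\ee
where $(P,\eps)$ is one of the six pairs
\[
(1,\pm1),\qquad (z-1,1),\qquad (z+1,1),\qquad (z^2-1,\pm1).
\]
The pair $(1,1)$ gives (\ref{det}), and $(z-1,1)$ gives the determinant
bordered by ones. For odd $N=2\nu+1$ we add two equations on the even rows and
columns:
\be
\det\,\bigl(P(T_1^2)P(T_2^2)u_{2i,2j}\bigr)_{0\leq i,j\leq \nu-r}=0,\qquad
P=1\ \mbox{ or }\ P=z-1. \label{B}
\ee
Thus (\ref{B}) is equation (\ref{A}) of order $\nu+1$, with $\eps=1$, applied
to the matrix $(u_{2i,2j})$.

For $N=3$ the list consists of equation (\ref{det}), the same equation with
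$u_{11}$ replaced by $-u_{11}$, the two equations
\[
w_{00}w_{11}=w_{01}w_{10},\qquad
w_{ij}=u_{ij}\mp u_{i+1,j}\mp u_{i,j+1}+u_{i+1,j+1},
\]
and the two equations
\be
u_{00}u_{22}=u_{02}u_{20},\qquad u_{00}+u_{22}=u_{02}+u_{20}. \label{corner}
\ee
On $\Z^2$, equations (\ref{A}) with the same $r$ are related by multiplying
the field by $(-1)^{i+j}$ or $(-1)^{ij}$. These substitutions depend on the
lattice point and are not equivalences in our sense.

Let $E$ be the $r$-dimensional space of sequences on $\Z$ annihilated by
$P(T)$, where $T$ is the shift. We use the same letter for its restriction to
$\{0,\ldots,n\}$. The sequences in $E$ have period two. For each of the six
pairs, $E$ is invariant under shifts and under multiplication by the sequence
$\eps^t$.

\medskip

{\bf Lemma 1.} {\it Equations {\rm (\ref{A})} and {\rm (\ref{B})} are
admissible. A matrix $U$ satisfies {\rm (\ref{A})} if and only if there is a
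vector $\xi=(\xi_0,\ldots,\xi_n)\neq0$ that annihilates $E$ and for which}
\[
\Bigl(\sum_i\eps^{ij}\xi_iu_{ij}\Bigr)_{0\leq j\leq n}\in E.
\]

{\it Proof.} Let $R$ be the $N\times(N-r)$ matrix whose columns are the
coefficient vectors of the polynomials $z^kP(z)$, $0\leq k\leq n-r$. These
columns form a basis of the annihilator of $E$. Since $P$ is even when
$\eps=-1$, the matrix in (\ref{A}) equals $R^{T}(\eps^{ij}u_{ij})R$. This
proves the second assertion. It also shows that the $w_{ij}$ are independent
linear forms in $U$, so the determinant is irreducible. The symmetry follows
because $P$ is reciprocal up to sign, and a reflection changes the factors
$\eps^{ij}$ only by signs of whole rows or columns. The variable $u_{nn}$
occurs only in $w_{n-r,n-r}$, so the degree in $u_{nn}$ is one. The same
arguments apply to (\ref{B}). \hfill$\square$

\medskip

Note that the coefficient of $u_{nn}$ in (\ref{A}) or (\ref{B}) involves only
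the $u_{ij}$ with $i,j<n$.

\medskip

{\bf Theorem 1.} {\it For all $N\geq3$ and $d\geq3$, every equation equivalent
to one of {\rm (\ref{A})}, {\rm (\ref{B})} is consistent on $\Z^d$.}

\medskip

{\it Proof.} In [2] every line of values is shown to lie in the span of the
basic lines. We replace this span by a pair of affine spaces $W_0,W_1$ of
sequences, one for each parity of the position. Their indices are read modulo
two.

Fix an axis, and let $b_0,\ldots,b_{n-1}:\Z\to\CC$ be the data on its basic
lines. For (\ref{A}), let $h(t,\sigma)$ be the function on $\Z^2$ such that
$h(t,\cdot)\in E$ and $h(t,j)=b_j(t)$ for $0\leq j<r$. Put
\[
V=E+{\rm span}\,\{\eps^{tj}(b_j(t)-h(t,j)):\ r\leq j<n\},\qquad
W_\sigma=h(\cdot,\sigma)+\eps^{t\sigma}V.
\]
For (\ref{B}) and $\sigma,\pi\in\{0,1\}$, define a space $V_{\sigma\pi}$ of
sequences on $\pi+2\Z$ as follows. If $r=0$, it is spanned by the restrictions
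of the $b_j$ with $j\equiv\sigma \pmod 2$. If $r=1$, it is spanned by the
constant $1$ and the restrictions of the differences $b_j-b_\sigma$ with
$j\equiv\sigma\pmod 2$. Put
\[
W_\sigma=r\,b_\sigma+(V_{\sigma0}\oplus V_{\sigma1}).
\]
For generic data these spaces have the following three properties.

\smallskip

(i) {\it We have $b_j\in W_j$, and restriction to any $n$ consecutive integers
maps $W_\sigma$ bijectively onto $\CC^n$.} Indeed, $E$ restricts injectively,
and the other $n-r$ generators of $V$ are generic sequences. The same argument
applies to the $\nu$-dimensional spaces $V_{\sigma\pi}$.

\smallskip

(ii) {\it If $\psi_j\in W_{\sigma+j}$ for $0\leq j\leq n$, then the matrix
$u_{ij}=\psi_j(t_0+i)$ satisfies the equation.} For (\ref{A}) there are
$\varphi_j\in V$ such that
\[
\eps^{ij}u_{ij}=\eps^{ij}h(t_0+i,\sigma+j)+\eps^{i\sigma}\varphi_j(t_0+i).
\]
The vectors $(\eps^{i\sigma}\varphi(t_0+i))_{0\leq i\leq n}$, $\varphi\in V$,
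form a hyperplane containing $E$. Let $\xi\neq0$ annihilate it. For fixed $i$
the first term on the right belongs to $E$ as a function of $j$, so Lemma 1
applies. For (\ref{B}), apply Lemma 1 to the even rows and columns, using
$V_{\sigma\pi}$ with $\pi\equiv t_0$.

\smallskip

We mark the axis by a superscript, and call a field {\it adapted} if its
restriction to each $a$-line, at any position $p$, belongs to $W^a_{|p|}$.

\smallskip

(iii) {\it Arbitrary values on a translate of the core extend to exactly one
adapted field.} Uniqueness follows by applying (i) to one axis after another.
For (\ref{A}), consider the fields
\be
u(x)=\eps^{\sum_{a<b}x_ax_b}\,\tau(x)+\sum_{a=1}^d h^a(x_a,|x|-x_a),\qquad
\tau\in V^1\otimes\cdots\otimes V^d. \label{solA}
\ee
On the $a$-line at $p$, the first term lies in $\eps^{t|p|}V^a$. The terms
with $h^b$, $b\neq a$, lie in $E\subset\eps^{t|p|}V^a$. Hence $u$ is adapted.
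For (\ref{B}), we define an adapted field separately on each coset of
$(2\Z)^d$ by
\be
u(x)=\tau(x)+r\sum_{a=1}^d b^a_{\sigma_a}(x_a),\qquad
\tau\in V^1_{\sigma_1\pi_1}\otimes\cdots\otimes V^d_{\sigma_d\pi_d},
\label{solB}
\ee
where $\sigma_a$ and $\pi_a$ are the parities of $|x|-x_a$ and $x_a$. In both
cases (i) shows that $\tau$ can be prescribed arbitrarily on a translate of
the core. This proves (iii).

\smallskip

Let $u$ be the adapted field with the given values on the core. By (i) it has
the given values on the basic lines. The parity of $|p|$ alternates along any
path, so by (ii) the equation holds on every square. It remains to prove
uniqueness.

The values of $u$ are rational functions of the initial data. We claim that
the values on any translate of the core are algebraically independent. To see
this, keep the spaces $W^a_\sigma$ fixed, change these values slightly, and
extend them by (iii). The new basic sequences still lie in the spaces $W^a_j$.
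By the definitions, the affine spaces constructed from them are contained in
the old ones. For a small change they still have dimension $n$, so they equal
the old ones. Thus the new field is the one that our construction assigns to
its own initial data. The values in question therefore fill an open set, which
proves the claim.

The coefficient of a corner of any square is a nonzero polynomial in the
values at $n^2$ distinct points of a translate of the core. Hence, for generic
data, none of these coefficients vanishes on $u$. Let $\tilde u$ have the same
initial data and satisfy the equation on all squares with at most one bend.
Call a point {\it known} if $\tilde u=u$ there. A corner of such a square is
known whenever its other points are known. This gives two rules.

\smallskip

(a) A coordinate plane is known if it contains two perpendicular known bands,
each of $n$ consecutive lines.

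(b) Suppose that the positions of $n+1$ parallel lines form a path with at
most one turn. If the first $n$ lines are known and the last meets the core,
then the last is known.

\smallskip

For $b\neq a,a^*$, apply (b) along the path
$(n-1)\bfe_{a^*},\ldots,0,\ldots,(n-1)\bfe_b$. It follows that the $a$-lines
through $j\bfe_b$, $0\leq j<n$, are known for every $b\neq a$. By (a), all
coordinate planes through the origin are known.

Suppose that all coordinate sublattices of dimension $k\geq2$ through the
origin are known, and let $\Lambda$ be one of dimension $k+1$. Take an
$a$-line of $\Lambda$ that meets the core, and let $p$ be its position. Choose
two other axes $b,c$ of $\Lambda$ and put $p'=p-p_c\bfe_c$. Along the path
\[
p'+(n-1)\bfe_b,\ \ldots,\ p',\ p'+\bfe_c,\ \ldots,\ p
\]
the first $n$ lines are known and the others meet the core. So the line at $p$
is known by (b). Thus all points of $\Lambda$ with at most one coordinate
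outside $[0,n-1]$ are known. Rule (a) and induction on the number of such
coordinates show that $\Lambda$ is known. Hence $\tilde u=u$.

Finally, the values of $u$ are nonconstant functions of the data, so they
generically avoid any given number. Each step above determines the corner
uniquely on the Riemann sphere. Therefore existence and uniqueness persist
after a M\"obius transformation. \hfill$\square$

\medskip

For equation (\ref{det}), formula (\ref{solA}) is the representation of $u$ as
a tensor in the format of Tucker [12].

\heading{Bent elementary $N\times N$ squares\\ and the classification of consistent equations}

Our main result is that the list is complete.

\medskip

{\bf Theorem 2.} {\it Let $N\geq3$. An admissible equation is consistent on
the cube if and only if it is equivalent to one of the equations {\rm
(\ref{A})}, {\rm (\ref{B})}. There are exactly six equivalence classes if
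$N=3$ or $N$ is even, and exactly eight if $N$ is odd and $N\geq5$.}

\medskip

Sufficiency follows from Theorem 1. For necessity, we first show that the bent
squares force the equation to have $n$ independent integrals of period two in
each direction. Comparing the two directions then gives a coordinate in which
the equation is affine in a whole column. The rest is linear algebra.

From now on $Q$ is admissible, and we regard it as a function of the $n+1$
columns of $U$. The {\it head} of a column consists of its first $n$ entries.
A {\it chain} is a sequence of at least $n$ columns, with entries in an
extension of $\CC$, such that $Q$ vanishes on any $n+1$ consecutive columns. A
{\it window} is a set of $n$ consecutive columns. A finite chain is {\it
generic} over a field $F\supset\CC$ if the entries of all heads, together with
the last entries of the columns of some window, are algebraically independent
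over $F$. If no field is named, $F=\CC$.

\medskip

{\bf Lemma 2.} {\it In a chain that is generic over $F$, the heads together
with the last entries of any window are algebraically independent over $F$,
and they generate over $F$ the field of the whole chain. A complex polynomial
that vanishes on $n+1$ consecutive columns is divisible by $Q$.}

\medskip

{\it Proof.} Write $Q=Au_{nn}+B$, where $A$ and $B$ do not involve $u_{nn}$.
Let $U$ consist of the window in the definition and the next column. All
entries of $U$ other than $u_{nn}$ are independent. Hence $A\neq0$ at $U$, and
$u_{nn}=-B/A$. The relations satisfied by $U$ form a prime ideal of height one
that contains $Q$, so they are the multiples of $Q$. In particular, the
coefficient of $u_{n0}$ in $Q$ does not vanish at $U$, and $u_{n0}$ is a
rational function of the other entries.

Thus moving the window by one step changes neither the generated field nor the
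number of generators. It therefore preserves independence. By symmetry the
window can be moved in either direction. \hfill$\square$

\medskip

It follows that segments and reversals of generic chains are generic. A
rational identity that holds for one generic chain holds for all generic
chains of the same length.

For a window $v_1,\ldots,v_n$ of a generic chain, let
\[
f[v_1,\ldots,v_n](t_0,\ldots,t_{n-1})
\]
be the rational function $-B/A$ that gives the last entry of the next column
in terms of its head $(t_0,\ldots,t_{n-1})$. By Gauss's lemma, $A$ and $B$
remain coprime over the field of the window. Consistency is used only in the
next lemma.

\medskip

{\bf Lemma 3.} {\it If the equation is consistent on the cube, then every
generic chain $v_1,\ldots,v_{n+2}$ satisfies}
\be
f[v_1,\ldots,v_n]=f[v_3,\ldots,v_{n+2}]. \label{per}
\ee

{\it Proof.} The solutions on the cube form an algebraic set whose projection
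to the space of initial data is dense. Some irreducible component has the same
property. Its coordinate functions give a solution $u$, with values in a
function field, whose initial values are algebraically independent.

Consider the lines of the cube parallel to the second axis at the positions
\[
(0,n-1),\ \ldots,\ (0,0),\ \ldots,\ (n-1,0).
\]
They form a chain, which is generic over the field generated by the initial
values not on these lines. By Lemma 2 we may replace the points $(0,n,k)$ in
(\ref{init}) by $(k,n,0)$. Hence the values on the core and at the points
\be
(n,0,k),\qquad (k,n,0),\qquad 0\leq k<n, \label{init2}
\ee
are algebraically independent.

Now let $v(j,k)$ be the column $(u(i,j,k))_{0\leq i\leq n}$. The boundary of
$\{0,\ldots,n-1\}^2$ is a closed path of $M=4n-4\geq n+2$ points. Number the
corresponding columns consecutively as $v_m$, $m\in\Z/M\Z$, with
$v_0=v(n-1,0)$. Any $n+1$ consecutive columns form a square with one bend. The
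heads lie in the core, and the last entries of the window $v(0,k)$,
$0\leq k<n$, occur in (\ref{init2}). By repeated use of Lemma 2, the sequence
$v_{m+1},\ldots,v_{m+M}$ is a generic chain for every $m$. In particular, the
head of $v_m$ is algebraically independent over the field of the other $M-1$
columns. Put
\[
f_m^-=f[v_{m-n},\ldots,v_{m-1}],\qquad f_m^+=f[v_{m+n},\ldots,v_{m+1}].
\]
Both functions are defined over that field, and both send the head of $v_m$ to
its last entry. Therefore $f_m^-=f_m^+$.

Two sides of the closed path end at $(n-1,0)$. Each of them, followed by the
position $(n,0)$, gives a square of the cube with at most one bend. Hence
$f_1^-$ and $f_{-1}^+$ take the same value at the head of $v(n,0)$. By
(\ref{init2}), this head is algebraically independent over the field of all
the $v_m$. Thus $f_1^-=f_{-1}^+=f_{-1}^-$. This is (\ref{per}) for the generic
chain $v_{-n-1},\ldots,v_0$. \hfill$\square$

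\medskip

Assume (\ref{per}) for the rest of the argument. Take a chain $v_m$, $m\in\Z$,
all of whose finite segments are generic. It is constructed recursively from
independent heads and one window. The shift $v_m\mapsto v_{m+1}$ defines an
automorphism $S$ of its field. Put $f_m=f[v_{m-n},\ldots,v_{m-1}]$. Then
$f_{m+2}=f_m$ and $Sf_m=f_{m+1}$, where automorphisms act on the coefficients.

Let $H$ be the smallest field containing $\CC$ over which $f_0$ and $f_1$ are
defined. It is generated by the ratios of their coefficients in lowest terms.
Since $H$ lies in the field of the columns $v_m$ with $m<0$, the heads of
$v_0,\ldots,v_n$ are algebraically independent over $H$.

Let $F=\CC(v_0,\ldots,v_{n-1})$. The function $f_n$ is defined over $F$. The
function $f_{n+1}=f_{n-1}$ is defined over the extension of $F$ by the head of
$v_n$, and also over the extension of $F$ by the head of $v_{-1}$. These heads
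are jointly independent over $F$, so the two extensions intersect in $F$.
Hence $H\subset F$.

Write $U=(u_{ij})=(v_0,\ldots,v_n)$, $U^\circ=(u_{ij})_{i,j<n}$ and
$K=\CC(U)$. Transposition defines an automorphism $\theta$ of $K$. Put
$H'=\theta H$ and $g_i=\theta f_i$. Then
\be
u_{nj}=f_j(u_{0j},\ldots,u_{n-1,j}),\qquad
u_{in}=g_i(u_{i0},\ldots,u_{i,n-1}),\qquad 0\leq i,j\leq n. \label{fg}
\ee
Thus $F=H(U^\circ)$, and $H$ has transcendence degree $n(n+1)-n^2=n$. Also
$K=HH'(U^\circ)$, and $K$ has transcendence degree $n^2+2n$. Consequently
\be
H,\ H'\ \mbox{and the entries of}\ U^\circ\
\mbox{are jointly algebraically independent over}\ \CC. \label{ind}
\ee
Since $\CC$ is algebraically closed, $H$ and $H'$ are linearly disjoint over
$\CC$. In particular, $H\cap H'=\CC$.

Let $I$ be the set of those $i$ for which $Q$ depends on $u_{in}$, and let
$J=I\setminus\{n\}$. Then $0,n\in I$, and each $f_j$ and $g_j$ depends exactly
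on the variables $t_i$ with $i\in J$.

\medskip

{\bf Lemma 4.} {\it Either $I=\{0,1,\ldots,n\}$, or $n$ is even and
$I=\{0,2,\ldots,n\}$. The polynomial $Q$ involves only the $u_{ij}$ with
$i,j\in I$.}

\medskip

{\it Proof.} The field $K$ is freely generated over $H$ by the heads of
$v_0,\ldots,v_n$. A permutation of these heads that preserves the parity of
their indices therefore defines an automorphism of $K$. By (\ref{fg}) it
permutes the whole columns. Hence such permutations preserve $Q$ up to a
factor, and by transposition so do the corresponding permutations of rows.
Thus $I$ is a union of parity classes containing $0$ and $n$, which proves the
first assertion.

If $I$ consists of the even indices, then by (\ref{fg}) the entries of the odd
rows are algebraically independent over the field of the even rows. Regard $Q$
as a polynomial in the entries of the odd rows. Its coefficients vanish at
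$U$, so they are divisible by $Q$. Hence $Q$ does not involve the odd rows. By
symmetry it does not involve the odd columns. \hfill$\square$

\medskip

We treat the smallest case separately.

\medskip

{\bf Lemma 5.} {\it If $|I|=2$, then $N=3$ and the equation is equivalent to
exactly one of the equations {\rm (\ref{corner})}.}

\medskip

{\it Proof.} By Lemma 4, $n=2$ and $Q$ depends only on
$(a,b,c,d)=(u_{00},u_{02},u_{20},u_{22})$. It has degree one in each of them.
Write $Q=A(a,b,c)d+B(a,b,c)$. The fraction $-B(a,t,c)/A(a,t,c)$ is in lowest
terms and equals $f_2(t)=f_0(t)$. Since $a$ is transcendental over $H$ and
$c=f_0(a)$, we obtain
\[
A(a,a,c)\neq0,\qquad Q(a,a,c,c)=0.
\]
If the interchange of the two columns preserved $Q$, differentiation of the
second relation with respect to $c$ would give $2A(a,a,c)=0$. So this
interchange changes the sign of $Q$. The same holds for the rows, because the
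two reflections are conjugate. The polynomials with these properties are
\[
Q=\alpha(a-b-c+d)+\beta(ad-bc)+\gamma(abd+acd-abc-bcd).
\]
Such a polynomial is determined by
\[
q(t)=\frac{\partial Q}{\partial d}(t,t,t,t)=\alpha+\beta t+\gamma t^2.
\]
Since $Q(t,t,t,t)=0$, a M\"obius transformation acts on $q$ as on a binary
quadratic form, up to a constant factor. There are two classes of nonzero
forms, represented by $q=t$ and $q=1$. They give (\ref{corner}).
\hfill$\square$

\medskip

{\bf Lemma 6.} {\it If $|I|\geq3$, then after a M\"obius transformation of the
field all the functions $f_j$ are affine.}

\medskip

{\it Proof.} By (\ref{fg}), $u_{nn}$ is expressed through $U^\circ$ in two
ways: by $g_n$ applied to the last row, and by $f_n$ applied to the last
column. Their equality is the generalized bisymmetry equation. By (\ref{ind})
we may differentiate it with respect to $u_{ij}$, $i,j\in J$, keeping $HH'$
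constant. With $\partial_i=\partial/\partial t_i$ and the arguments as in
(\ref{fg}), we get
\[
\partial_jg_n\cdot\partial_if_j=\partial_if_n\cdot\partial_jg_i.
\]
All four factors are nonzero. For $i\neq k$ and $j\neq l$ in $J$ it follows
that
\[
\frac{\partial_if_j}{\partial_kf_j}\cdot\frac{\partial_kf_l}{\partial_if_l}
=\frac{\partial_jg_i}{\partial_lg_i}\cdot\frac{\partial_lg_k}{\partial_jg_k}.
\]
The second factor on each side is independent of $u_{ij}$. Taking the
logarithmic derivative with respect to $u_{ij}$ gives
\be
\partial_i\log\frac{\partial_if_j}{\partial_kf_j}
=\partial_j\log\frac{\partial_jg_i}{\partial_lg_i}. \label{sep}
\ee
The left side lies in $H(u_{0j},\ldots,u_{n-1,j})$, and the right side lies in
$H'(u_{i0},\ldots,u_{i,n-1})$. By (\ref{ind}) these fields are linearly
disjoint over $\CC(u_{ij})$. So both sides equal $\rho_{ij}(u_{ij})$ for some
$\rho_{ij}\in\CC(t)$, which depends on neither $k$ nor $l$. Applying $S$ to
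the coefficients of $f_j$ shows that $\rho_{ij}$ is independent of $j$.
Applying $\theta$ shows that $\rho_{ij}=\rho_{ji}$. Hence there is one
function $\rho\in\CC(t)$ such that every $f_m$, and in particular $f=f_n$,
satisfies
\be
\partial_i\log\frac{\partial_if}{\partial_kf}=\rho(t_i),\qquad
i,k\in J,\quad i\neq k. \label{rho}
\ee

Since $Q$ has degree one in the corner $u_{0n}$, the function $f$ is
fractional linear in $t_0$. So for $k\in J\setminus\{0\}$ the ratio
$\partial_kf/\partial_0f$ is a nonzero polynomial of degree at most two in
$t_0$. By (\ref{rho}) its roots are poles of $\rho$, hence complex numbers.
Therefore $\rho=-q'/q$ for a nonzero $q\in\CC[t]$ of degree at most two.

Let $Q_i$ be the value of $\partial Q/\partial u_{in}$ at $U$, and put
\[
R_{ik}=\frac{q(u_{in})\,Q_i}{q(u_{kn})\,Q_k},\qquad i,k\in I.
\]
Identify $t_i$ with $u_{in}$ for $i<n$. Then $K=F(t_0,\ldots,t_{n-1})$ and
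$\partial_if=-Q_i/Q_n$. Equation (\ref{rho}) says that $\partial_iR_{ik}=0$
for $i,k\in J$. Since $R_{ik}=R_{lk}/R_{li}$ for every $l\in J$, all the
derivatives of $R_{ik}$ vanish. Thus $R_{ik}\in F$ for
$i,k\in I\setminus\{n\}$.

The automorphism of $K$ that reverses the order of the rows preserves $F$.
Hence also $R_{ik}\in F$ for $i,k\in I\setminus\{0\}$. As $I$ contains an
index other than $0$ and $n$, all the $R_{ik}$ lie in $F$. In other words,
\be
\frac{df}{q(f)}=\sum_{i\in J}a_i\,\frac{dt_i}{q(t_i)},\qquad
a_i\in F\setminus\{0\}. \label{form}
\ee

The vector field $q(t)\,\partial/\partial t$ has either one double zero or two
simple zeros on the Riemann sphere. After a M\"obius transformation we may
therefore assume that $q=1$ or $q=t$. This transformation takes generic chains
to generic chains, and it preserves (\ref{per}), $H$ and $I$.

Suppose that $q=t$. Then $a_i$ is the residue of $\partial_if/f$ at $t_i=0$,
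so it is an integer, and $f=c\prod_{i\in J}t_i^{a_i}$ with $c\in F$. Since
$f_{n-2}=f_n$, we obtain
\[
u_{nn}\prod_{i\in J}u_{in}^{-a_i}=u_{n,n-2}\prod_{i\in J}u_{i,n-2}^{-a_i}.
\]
After clearing denominators, this is a nontrivial relation between two columns
of $U$. It is divisible by $Q$ by Lemma 2. But by symmetry $Q$ involves
$|I|\geq3$ columns, a contradiction. Hence $q=1$. By (\ref{form}) the function
$f$ is affine, and so are its images $f_j$ under the powers of $S$.
\hfill$\square$

\medskip

{\it Proof of Theorem 2.} By Lemmas 3--6, we may assume that $|I|\geq3$ and
that the relations (\ref{fg}) are
\be
\sum_{i\in I}\xi_i^{(j)}u_{ij}=c_j\quad(j\in I),\qquad\quad
\sum_{j\in I}\eta_j^{(i)}u_{ij}=c_i'\quad(i\in I). \label{lin}
\ee
Here $\xi_i^{(j)}$ and $c_j$ lie in $H$ and depend on $j$ only through its
parity. All the $\xi_i^{(j)}$ are nonzero, and we normalize $\xi_0^{(j)}=1$.
Further, $\eta_j^{(i)}=\theta\xi_j^{(i)}$ and $c_i'=\theta c_i$. Write
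$\xi_i=\xi_i^{(0)}$ and $\eta_j=\eta_j^{(0)}$.

System (\ref{lin}) consists of $2|I|$ linear equations over $HH'$ in $|I|^2$
unknowns. By (\ref{ind}) it has a solution of transcendence degree
$(|I|-1)^2>|I|^2-2|I|$ over $HH'$. Hence its equations are linearly dependent:
there are $\lambda_j,\mu_i$, not all zero, with
\[
\lambda_j\xi_i^{(j)}=\mu_i\eta_j^{(i)},\qquad
\sum_j\lambda_jc_j=\sum_i\mu_ic_i'.
\]
If one of the $\lambda_j,\mu_i$ vanished, all would vanish. So we may take
$\lambda_0=\mu_0=1$. Setting $i=0$ or $j=0$ gives $\lambda_j=\eta_j$ and
$\mu_i=\xi_i$. Therefore
\[
\xi_i^{(j)}/\xi_i=\eta_j^{(i)}/\eta_j\in H\cap H'=\CC.
\]
This number depends only on the parities of $i$ and $j$, and it equals $1$ if
either index is even. When $I$ contains odd indices, let $\eps$ be its value
for odd $i$ and $j$. The automorphism $S$ interchanges $\xi^{(0)}_1$ and
$\xi^{(1)}_1=\eps\xi^{(0)}_1$, so $\eps=\pm1$. When $I$ contains no odd
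indices, put $\eps=1$. We have obtained
\be
\sum_{i\in I}\eps^{ij}\xi_iu_{ij}=c_j\quad(j\in I),\qquad\quad
\sum_{j\in I}\eta_jc_j=\sum_{i\in I}\xi_ic_i'. \label{main}
\ee
Let $s_0$ and $s_1$ be the sums of the $\xi_i$ over the even and the odd
$i\in I$. The translation $u\mapsto u-\kappa$, $\kappa\in\CC$, leaves $\xi$
unchanged and replaces $c_j$ by $c_j-\kappa(s_0+\eps^js_1)$.

We shall show that after such a translation $U$ satisfies one of the equations
(\ref{A}), (\ref{B}). This is enough: $Q$ then divides the corresponding
determinant by Lemma 2, and that determinant is irreducible by Lemma 1.

\smallskip

Suppose first that $I$ consists of the even indices. Then all the $c_j$ in
(\ref{main}) equal $c_0$, and $\theta(s_0)\,c_0=s_0\,\theta(c_0)$. If $s_0=0$,
Lemma 1 gives (\ref{B}) with $P=z-1$. Otherwise $c_0/s_0\in H\cap H'=\CC$. A
translation then makes $c_0=0$, and we get (\ref{B}) with $P=1$.

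\smallskip

Now let $I=\{0,1,\ldots,n\}$. Put $\zeta=(s_0,s_1,c_0,c_1)\in H^4$. Write
$\zeta=\sum_k h_k\zeta_k$, where $\zeta_k\in\CC^4$ and the $h_k\in H$ are
linearly independent over $\CC$. The span $L$ of the $\zeta_k$ is the smallest
subspace of $\CC^4$ such that $\zeta\in H\otimes L$. Consider the symplectic
form
\[
\omega(\zeta,\zeta')=s_0'c_0+s_1'c_1-s_0c_0'-s_1c_1'.
\]
The last equation in (\ref{main}) says that $\omega(\zeta,\theta\zeta)=0$. The
products $h_k\,\theta(h_l)$ are linearly independent over $\CC$, so $\omega$
vanishes on $L$. In particular, $\dim L\leq2$.

If $\dim L\leq1$, the $n+3$ elements $\xi_0,\ldots,\xi_n,c_0,c_1$ would
satisfy three independent homogeneous linear equations over $\CC$, in addition
to $\xi_0=1$. This is impossible, because they generate the field $H$ of
transcendence degree $n$. Thus $L$ is a plane, and it equals its own
$\omega$-orthogonal complement. Since $S\zeta=(s_0,\eps s_1,c_1,c_0)$, the
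plane $L$ is invariant under the involution
\[
(s_0,s_1,c_0,c_1)\mapsto(s_0,\eps s_1,c_1,c_0).
\]
There are three cases. In each of them $(\alpha,\beta)\neq(0,0)$ is a pair of
complex numbers, and the equation is read off from (\ref{main}) and Lemma 1.

\smallskip

{\it Case 1: $\eps=1$ and $c_0=c_1$ on $L$.} The vector $(1,-1,0,0)$ is
$\omega$-orthogonal to $L$, so it lies in $L$. Hence $L$ is given by
\[
c_0=c_1,\qquad \alpha c_0=\beta(s_0+s_1).
\]
If $\alpha\neq0$, a translation makes $c_0=c_1=0$, and we get (\ref{A}) with
$P=1$. If $\alpha=0$, then $s_0+s_1=0$, and we get (\ref{A}) with $P=z-1$.

\smallskip

{\it Case 2: $\eps=1$ and $c_0-c_1$ does not vanish identically on $L$.} By
invariance, $L$ contains $(0,0,1,-1)$, and $L$ is $\omega$-orthogonal to this
vector. Hence $L$ is given by
\[
s_0=s_1,\qquad \alpha(c_0+c_1)=\beta(s_0+s_1).
\]
If $\alpha\neq0$, a translation makes $c_0+c_1=0$, and we get (\ref{A}) with
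$P=z+1$. If $\alpha=0$, then $s_0=s_1=0$, and we get (\ref{A}) with $P=z^2-1$.

\smallskip

{\it Case 3: $\eps=-1$.} The eigenspaces of the involution consist of the
vectors $(\alpha,0,\beta,\beta)$ and of the vectors
$(0,\alpha',\beta',-\beta')$. The form $\omega$ is nondegenerate on each of
them, so $L$ is spanned by one vector of each kind. These vectors are
$\omega$-orthogonal exactly when $\alpha'\beta=\alpha\beta'$. We may therefore
take $(\alpha',\beta')=(\alpha,\beta)$, and then
\[
\alpha c_0=\beta(s_0+s_1),\qquad \alpha c_1=\beta(s_0-s_1).
\]
If $\alpha\neq0$, a translation makes $c_0=c_1=0$, and we get (\ref{A}) with
$(P,\eps)=(1,-1)$. If $\alpha=0$, then $s_0=s_1=0$, and we get (\ref{A}) with
$(P,\eps)=(z^2-1,-1)$.

\smallskip

It remains to count the classes. An equivalence preserves the set of variables
that occur in $Q$. Equations (\ref{A}) involve all the variables, except when
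$N=3$ and $r=2$; in that case both signs give the second equation
(\ref{corner}). For $N=3$, equations (\ref{B}) are the two equations
(\ref{corner}), which are inequivalent by the proof of Lemma 5.

Every other equation of the list defines, when the first $n$ columns are
generic and fixed, a hyperplane $\sum\xi_it_i=c$ with at least three nonzero
coefficients. A M\"obius transformation that is not affine takes it to a
hypersurface $\sum\xi_i/(t_i-\gamma)=c'$. This is not a hyperplane: any two
coordinates are independent on it, so its normal direction varies. Hence an
equivalence between two such equations is affine. Their polynomials are
homogeneous, so comparison of the terms of highest degree shows that they are
proportional.

Within (\ref{A}), and within (\ref{B}), different values of $r$ give different
degrees. The polynomial with $P=z-1$ is invariant under $u\mapsto u+1$, and
the one with $P=z+1$ is not. Finally, $\det(w_{ij})$ and
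$\det((-1)^{ij}w_{ij})$ are not proportional when their order is at least two,
since the terms of the identity permutation and of the transposition of $0$
and $1$ have different relative signs. This gives $4+2$ classes for $N=3$, six
for even $N$, and $6+2$ for odd $N\geq5$. \hfill$\square$

\medskip

Theorems 1 and 2 together give a general principle. For $N=d=3$, a scheme of
proof of the passage from one cube to the whole lattice was given in [3].

\medskip

{\bf Theorem 3.} {\it Let $N\geq3$. An admissible equation that is consistent
on the cube is consistent on $\Z^d$ for every $d\geq3$, with any number of
bends. It has degree at most one in every variable. After a M\"obius
transformation, its solution for generic initial data is given by {\rm
(\ref{solA})} or {\rm (\ref{solB})}.}

\medskip

In particular, equation (\ref{det}) has no consistent admissible deformations
with an essential continuous parameter. Lattice parameters like those in [6]
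and [8] can therefore appear only outside the setting of this paper, for
example in systems that lack the symmetry of the square or carry different
equations on different squares. We have not classified such systems.

\bigskip

\begin{center}
\bf References
\end{center}

\medskip

[1] O.I. Mokhov. On consistency of determinants on cubic lattices. {\it
Russian Math. Surveys}, {\bf 63} (2008), no. 6, 1146--1148; arXiv:0809.2032.

[2] O.I. Mokhov. Consistency on cubic lattices for determinants of arbitrary
orders. {\it Trudy Mat. Inst. Steklova}, {\bf 266} (2009), 202--217;
arXiv:0910.2044.

[3] O.I. Mokhov. On initial data in the problem of consistency on cubic
lattices for $3\times3$ determinants. {\it SIGMA}, {\bf 7} (2011), 075;
arXiv:1101.4355.

[4] F.W. Nijhoff, A.J. Walker. The discrete and continuous Painlev\'e VI
hierarchy and the Garnier systems. {\it Glasgow Math. J.}, {\bf 43A} (2001),
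109--123.

[5] A.I. Bobenko, Yu.B. Suris. Integrable systems on quad-graphs. {\it Int.
Math. Res. Notices}, 2002, no. 11, 573--611.

[6] V.E. Adler, A.I. Bobenko, Yu.B. Suris. Classification of integrable
equations on quad-graphs. The consistency approach. {\it Comm. Math. Phys.},
{\bf 233} (2003), 513--543.

[7] D.K. Demskoi, D.T. Tran. Darboux integrability of determinant and
equations for principal minors. arXiv:1411.5758.

[8] P. Sun, C. Zhang, F. Nijhoff. On consistency around a $3\times3\times3$
cube and Q3 analogue of the lattice Boussinesq equation. arXiv:2601.05565.

[9] G.G. Mikhailichenko. Solution of functional equations in the theory of
physical structures. {\it Dokl. Akad. Nauk SSSR}, {\bf 206} (1972), no. 5,
1056--1058.

[10] Yu.I. Kulakov. Mathematical formulation of the theory of physical
structures. {\it Siberian Math. J.}, {\bf 12} (1971), no. 5, 822--824.

[11] J. Acz\'el, Gy. Maksa. Solution of the rectangular $m\times n$
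generalized bisymmetry equation and of the problem of consistent aggregation.
{\it J. Math. Anal. Appl.}, {\bf 203} (1996), 104--126.

[12] L.R. Tucker. Some mathematical notes on three-mode factor analysis. {\it
Psychometrika}, {\bf 31} (1966), 279--311.

\end{document}
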